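\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RQ}{\mathcal{R}_Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of vortex stability in Manton's model on $\HH^2$]{A short proof of equivariant vortex stability for Manton's system on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

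\begin{abstract}
Landoulsi and Shahshahani showed that, for every $m\ge1$, the degree $m$ vortex of Manton's self-dual Chern--Simons--Schr\"odinger system on the hyperbolic plane is asymptotically stable under equivariant $H^1$ perturbations. We give a short proof of this theorem. We keep their Darboux transform and replace the two main parts of their analysis by two integrations by parts. The first inverts the transform, with no elliptic operator or Green's function. The second gives a uniform resolvent bound for the transformed operator, with no threshold analysis or local smoothing theory. Apart from textbook facts, the only input is the Strichartz estimate for the free equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the gauged Schr\"odinger equation that Manton \cite{Man} proposed as a model of vortex motion, posed on $\R\times\HH^2$, where $\HH^2$ has curvature $-1$. The Ginzburg--Landau vortices are static solutions of this equation. Landoulsi and Shahshahani \cite{LS} proved that at self-dual coupling the equivariant vortex of each degree $m\geq1$ is asymptotically stable in its symmetry class. Our purpose is to give a simpler proof of their result, which is Theorem~\ref{thm:main} below.

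The model couples a complex field $\Phi$ to a real one-form $A$, with electric field $E$, magnetic field $B$ and covariant derivative $\mathbf D=\nabla-iA$. In the conventions of \cite{LS}, with $J$ the complex structure of $\HH^2$, the self-dual system is
\begin{equation}\label{eq:Manton}
\begin{cases}
i\mathbf D_t\Phi+\frac12\mathbf D^j\mathbf D_j\Phi=-\frac14(1-|\Phi|^2)\Phi,\\
2E_j+\partial_jB=-J_j^k\im(\Phi\overline{\mathbf D_k\Phi}),\\
B=\frac12(1-|\Phi|^2).
\end{cases}
\end{equation}

For background on vortices see \cite{MS}. On closed surfaces, global existence and the adiabatic limit for Manton's model were treated in \cite{Dem,DS}. On $\R^2$, Zhao \cite{Zhao} recently proved global well-posedness in the energy space and orbital stability of the self-dual vortices. For the relativistic abelian Higgs model, equivariant asymptotic stability of the degree one vortex is proved in \cite{LPPSS}. To our knowledge, \cite{LS} contains the only earlier proof of Theorem~\ref{thm:main}.

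System \eqref{eq:Manton} shares much of its algebra with the Chern--Simons--Schr\"odinger equation of Jackiw and Pi. For that equation, Kim and Kwon \cite{KK} and Kim, Kwon and Oh \cite{KKO} showed that conjugation by the Bogomolny operator turns the nonlocal linearized operator into a local one with a repulsive potential. The Darboux transform of \cite{LS} is the counterpart of this conjugation.

\subsection{The equivariant self-dual equations}
Fix $m\ge1$ and use polar coordinates, in which the metric is $dr^2+\sh^2r\,d\theta^2$. We take $\Phi=e^{im\theta}\phi(t,r)$, with $A_0$ and $A_\theta$ radial and $A_r=0$. Put
\begin{gather*}
B_\phi=\tfrac12(1-|\phi|^2),\qquad A_\theta[\phi]=\int_0^rB_\phi\sh s\,ds,\qquad w_\phi=\frac{m-A_\theta[\phi]}{\sh r},\\
D_\phi=\partial_r-w_\phi,\qquad D_\phi^*=-\partial_r-\coth r-w_\phi .
\end{gather*}
The equivariant form of \eqref{eq:Manton} is
\begin{equation}\label{eq:phi}
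i\partial_t\phi+A_0\phi=\tfrac12D_\phi^*D_\phi\phi,\qquad A_0=\frac12\int_r^\infty\re(\bar\phi\,D_\phi\phi)\,ds .
\end{equation}
The vortex profile $Q$ is the smooth positive function on $(0,\infty)$ with
\[
D_QQ=0,\qquad Q(0)=0,\qquad Q(\infty)=1 .
\]
We write $\phi=Q+\ep$. In \cite{LS} the terms of \eqref{eq:phi} that are linear in $\ep$ are separated from the others, and the equation is displayed as $i\partial_t\ep-\frac12L_Q^*L_Q\ep=G(\ep)$. We will not need this separation.

\subsection{The theorem and outline of the proof}
Let $\|\cdot\|_q$ be the norm of $L^q=L^q((0,\infty),\sh r\,dr)$. We use throughout the weight
\[
\tau=\tanh\frac r2=\frac{\ch r-1}{\sh r},\qquad \frac1\tau=\coth r+\frac1{\sh r},\qquad \partial_r\tau=\frac{\tau}{\sh r}=\frac1{\ch r+1}.
\]
For radial $f$ set
\[
\|f\|_{W^{1,q}_m}=\|\partial_rf\|_q+\|f/\tau\|_q\simeq\|e^{im\theta}f\|_{W^{1,q}(\HH^2)},\qquad H^1_m=W^{1,2}_m .
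\]
A pair $(p,q)$ is \emph{admissible} if $p,q\in(2,\infty)$ and $\frac1p+\frac1q\ge\frac12$, or if $(p,q)=(\infty,2)$.

\begin{theorem}\label{thm:main}
For each $m\geq1$ there is $\delta>0$ with the following property. If $\|\ep_0\|_{H^1_m}\le\delta$, then \eqref{eq:phi} has a unique global solution $\phi=Q+\ep$ with $\ep\in C(\R;H^1_m)$ and $\ep(0)=\ep_0$. For every admissible pair $(p,q)$,
\begin{equation}\label{eq:main}
\|\ep\|_{L^p(\R;W^{1,q}_m)}\le C_{m,p,q}\,\|\ep_0\|_{H^1_m}.
\end{equation}
\end{theorem}

\begin{remark}
The estimates \eqref{eq:main} are the bound $\|\ep\|_{\mathcal S^1_m(\R)}\lesssim\delta$ of \cite[Theorem~1.1]{LS}. The Strichartz norm is written there as a supremum over admissible pairs. This has to be read with a constant that depends on the pair: Remark~\ref{rem:sup} shows that the literal supremum is infinite unless $\ep_0=0$. The number $\delta$ does not depend on the pair.
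\end{remark}

\subsubsection*{Outline of the proof}
Following \cite{LS}, we pass to $\ep_1=D_\phi\phi$. It solves a Schr\"odinger equation whose linear part is a local operator $\RQ$. There are then two things to prove.

The first is that $\ep_1$ controls $\ep$. This is the longest part of \cite{LS}. There one derives a second order equation for $\re\ep/Q$, finds the asymptotics of a fundamental system of $-\Delta+Q^2$, and estimates the Green's function region by region. We stay with the first order system satisfied by $\ep$ and $g=w_\phi-w_Q$, and differentiate the \emph{indefinite} quantity
\[
(|\ep|^q-|g|^q)\sh r .
\]
Both diagonal terms come out positive. The linear coupling terms cancel when $q=2$, and they are dominated by the diagonal terms when $2\le q\le3$. This gives $\|\ep\|_q\le24\|\ep_1\|_q$ directly for the nonlinear system, for the real and imaginary parts together. Larger $q$ follow by Sobolev embedding. This identity, \eqref{eq:identity} below, is the main new point.

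The second is the Strichartz estimate for $\RQ$. In \cite{LS} the weight $\tau$ and the monotonicity of the potential are used to exclude eigenvalues and a threshold resonance, after which the local smoothing theory of \cite{LLOS} is invoked. We observe that the potential, written on the half-line, is still decreasing after multiplication by $\tau$. The multiplier of Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}, with $\tau$ in place of their weight $r$, then gives a uniform resolvent bound in a few lines. The passage from such a bound to Strichartz estimates is the argument of Kato \cite{Kato} and Rodnianski--Schlag \cite{RoS}, which we include.

The nonlinear estimate closes in the single norm $L^3_{t,x}$, as for the quadratic equation on $\HH^2$ in \cite{AP}. Local existence, proved in Appendix~\ref{app}, needs no dispersive estimate, because the nonlinearity is locally Lipschitz on $H^1_m$. No result of \cite{LS} is assumed.

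\medskip
\noindent\textbf{Notation.} A prime on a function denotes $\partial_r$, and $\Delta_k=\partial_r^2+\coth r\,\partial_r-k^2/\sh^2r$. From now on $w=w_Q$ and $B=B_Q$ refer to the vortex. Implicit constants may depend on $m$ and on Lebesgue exponents, but not on the time interval.

\section{The transformed equation and its linear part}

\subsection{Derivation of the equations}
We use two elementary inequalities. For $2\le q<\infty$, H\"older's inequality bounds $\int_0^\infty|(|f|^q)'|\,dr$ by $q\|f\|_q^{q-2}\|f/\sh r\|_q\|f'\|_q$. Hence every $f\in W^{1,q}_m$ tends to zero at infinity, and
\begin{equation}\label{eq:Sob}
\|f\|_\infty\lesssim\|f\|_{W^{1,q}_m}.
\end{equation}
Next, consider the average over a geodesic ball and its adjoint,
\[
Tf(r)=\frac1{\ch r-1}\int_0^rf(s)\sh s\,ds,\qquad T^*f(r)=\int_r^\infty\frac{f(s)}{\tau(s)}\,ds .
\]
In the variable $x=\ch r-1$ these are the operators $x^{-1}\int_0^xf\,dy$ and $\int_x^\infty f\,dy/y$ on $L^q(dx)$. By Hardy's inequality both are bounded on $L^q$ for $1<q<\infty$. Clearly $T$ is also bounded on $L^\infty$.

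The definition of $w_\phi$ gives
\begin{equation}\label{eq:w}
w_\phi'=-B_\phi-w_\phi\coth r .
\end{equation}
Expanding the products and using \eqref{eq:w}, we find
\begin{equation}\label{eq:DD}
\begin{aligned}
D_\phi^*D_\phi&=-\Delta_0+w_\phi^2-B_\phi,\\
D_\phi D_\phi^*+|\phi|^2&=-\Delta_0+w_\phi^2-B_\phi+2w_\phi\coth r+\frac1{\sh^2r}+1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:Q}
Write $w=m/\sh r-\alpha$, so that $\alpha=\tau\,TB$. Then
\[
0\le B\lesssim e^{-r},\qquad 0\le w\le\frac m{\sh r},\qquad 0\le\alpha\lesssim\tau e^{-r},\qquad Q\simeq\tau^m .
\]
\end{lemma}

\begin{proof}
Since $Q'=wQ$, equation \eqref{eq:w} says that $\Delta_0\log Q=\frac12(Q^2-1)$. So $\log Q$ has no positive maximum, and $Q\le1$. Thus $B\ge0$, and $w\sh r$ decreases from the value $m$. If it became negative, $Q$ would be strictly decreasing on a half-line, which is impossible since $Q\le1=Q(\infty)$. This proves the bounds on $w$. The others follow from $B=\int_r^\infty wQ^2\,ds\le\frac12$, from $0\le\alpha\le\min(\tau,m/\sh r)$, and from $(\log(Q/\tau^m))'=-\alpha$.
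\end{proof}

For $\phi=Q$ the two operators in \eqref{eq:DD} are
\[
D_Q^*D_Q=-\Delta_m+W_0,\qquad \RQ:=D_QD_Q^*+Q^2=-\Delta_{m+1}+1+W,
\]
where, by Lemma~\ref{lem:Q},
\begin{equation}\label{eq:W}
W_0=\alpha^2-\frac{2m\alpha}{\sh r}-B,\qquad W=W_0+2m\tau'-2\alpha\coth r,\qquad |W|\lesssim e^{-r}.
\end{equation}
We regard $\Delta_k$ as the self-adjoint Laplacian of $\HH^2$ acting on functions $e^{ik\theta}f(r)$. Multiplication by $\sh^{1/2}r$ maps $L^2$ unitarily onto $L^2(dr)$ and transforms $\RQ$ into
\begin{equation}\label{eq:U}
-\partial_r^2+U+\frac54,\qquad U=\frac3{4\sh^2r}+w^2+2w\coth r-B .
\end{equation}
The potential $U$ is continuous and bounded below, and $U\ge\frac3{4r^2}$ near $0$. Under these conditions $-\partial_r^2+U$ is essentially self-adjoint on $C_c^\infty(0,\infty)$, by Weyl's criterion \cite[Theorems X.7, X.8, X.10]{RS}. Thus $C_c^\infty(0,\infty)$ is a core for $\RQ$.

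Now let $\phi=Q+\ep$ with $\ep\in H^1_m$, and define
\[
n=Q\re\ep+\tfrac12|\ep|^2,\qquad g=\tau\,Tn,\qquad \ep_1=D_\phi\phi .
\]
Then $B_\phi=B-n$ and $w_\phi=w+g$, and $(\ep,g)$ solves the first order system
\begin{equation}\label{eq:system}
\ep'=w\ep+g(Q+\ep)+\ep_1,\qquad g'=-g\coth r+n .
\end{equation}
Introduce the real potentials
\[
Z=\tfrac12n+wg+\tfrac12g^2-A_0,\qquad P=Z+g\coth r .
\]
By \eqref{eq:DD} and $D_QQ=0$, equation \eqref{eq:phi} is the same as
\begin{equation}\label{eq:ep}
i\partial_t\ep+\tfrac12\Delta_m\ep=\tfrac12W_0\ep+Z\phi .
\end{equation}
A \emph{solution} on an interval $I$ is a function $\ep\in C(I;H^1_m)$ that satisfies \eqref{eq:ep} in Duhamel form, or equivalently in the dual of $H^1_m$.

\begin{lemma}\label{lem:pot}
Let $\ep\in H^1_m$. With constants that depend on an upper bound for $\|\ep\|_\infty$,
\begin{align}
\|n\|_q+\|g/\tau\|_q&\lesssim\|\ep\|_q\quad(2\le q\le\infty),&\|\ep_1\|_2&\lesssim\|\ep\|_{H^1_m},\label{eq:g}\\
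\|A_0\|_q&\lesssim\|\ep_1\|_q\quad(2\le q<\infty),&\|A_0\|_\infty&\le\|\phi/\sh r\|_2\|\ep_1\|_2<\infty.\label{eq:A0}
\end{align}
Moreover $P\in L^\infty$ and $\|P\|_3\lesssim\|\ep\|_3+\|\ep_1\|_3$.
\end{lemma}

\begin{proof}
For \eqref{eq:g} use $g/\tau=Tn$ and \eqref{eq:system}. For \eqref{eq:A0} use $|A_0|\le\|\phi\|_\infty T^*|\ep_1|$ and the Cauchy--Schwarz inequality, noting that $Q/\sh r\lesssim\tau/\sh r\in L^2$. The claims about $P$ follow because $w+\coth r\lesssim1/\tau$.
\end{proof}

All these quantities are sums of real-multilinear expressions in $\ep$, so the same estimates apply to differences. In particular $\ep_1\in L^2$ and $P\in L^\infty$ depend continuously on $\ep\in H^1_m$. We now derive the transformed equation of \cite{LS}, directly at this regularity.

\begin{lemma}\label{lem:Darboux}
If $\ep$ is a solution on $I$, then $\ep_1\in C(I;L^2)$ satisfies
\begin{equation}\label{eq:ep1}
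i\partial_t\ep_1-\tfrac12\RQ\ep_1=P\ep_1
\end{equation}
in Duhamel form, and $\|\ep_1(t)\|_2$ is constant.
\end{lemma}

\begin{proof}
On compact subintervals of $\{r>0\}$ we have $\phi\in C_tH^1\cap C^1_tH^{-1}$. In one dimension multiplication is continuous from $H^1\times H^{-1}$ to $H^{-1}$, which justifies the product rules below. Let $j=\im(\bar\phi\ep_1)$. From \eqref{eq:phi} and the identity $\bar\phi D_\phi^*\ep_1=|\ep_1|^2-(\bar\phi\ep_1\sh r)'/\sh r$ we get
\[
\partial_tn=\re(\bar\phi\,\partial_t\phi)=\tfrac12\im(\bar\phi D_\phi^*\ep_1)=-\frac{(j\sh r)'}{2\sh r}.
\]
Since $(g\sh r)'=n\sh r$, the distribution $h=\partial_tg+\frac12j$ satisfies $(h\sh r)'=0$. Pairing $h$ with a test function of $t$ therefore gives a multiple of $1/\sh r$. It also gives an element of $L^2$, because $g,j\in C(I;L^2)$. As $1/\sh r\notin L^2$, we conclude that $\partial_tg=-\frac12j$. Consequently
\begin{align*}
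i\partial_t\ep_1&=D_\phi(i\partial_t\phi)-i(\partial_tg)\phi\\
&=\tfrac12D_\phi D_\phi^*\ep_1-A_0\ep_1+\tfrac12\re(\bar\phi\ep_1)\phi+\tfrac i2\im(\bar\phi\ep_1)\phi\\
&=\tfrac12\big(D_\phi D_\phi^*+|\phi|^2\big)\ep_1-A_0\ep_1 .
\end{align*}
By \eqref{eq:DD}, this is \eqref{eq:ep1} tested against $C_c^\infty(0,\infty)$. That space is a core and $P\ep_1\in C(I;L^2)$, so we may test against the whole domain of $\RQ$. This gives $\partial_t(e^{it\RQ/2}\ep_1)=-ie^{it\RQ/2}P\ep_1$ in $L^2$, which is Duhamel's formula. Since $P$ is real, it also gives $\partial_t\|\ep_1\|_2^2=0$.
\end{proof}

\subsection{Analysis of the linear operator $\RQ$}

\begin{lemma}\label{lem:res}
For all $z\in\mathbb C\setminus\R$ and $f\in L^2$,
\[
\|e^{-r/2}(\RQ-z)^{-1}f\|_2\le8\,\|e^{r/2}f\|_2 .
\]
\end{lemma}

\begin{proof}
We work with the operator \eqref{eq:U}, and $\|\cdot\|$ denotes the norm of $L^2(dr)$. By \eqref{eq:w} and $B'=-wQ^2$,
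\begin{align*}
-U'&=\frac{3\coth r}{2\sh^2r}+2(w+\coth r)(B+w\coth r)+\frac{2w}{\sh^2r}-wQ^2\\
&\ge\frac{3\coth r}{2\sh^2r}+2w^2\coth r+w\Big(\coth^2r+\frac1{\sh^2r}\Big)\ \ge\ \frac{U+B}{\sh r}\ >\ 0 .
\end{align*}
Here we used $w,B\ge0$, $Q\le1\le\coth r$, $\coth r\ge1/\sh r$, and $a^2+b^2\ge2ab$. Since $U(\infty)=0$ and $\tau'=\tau/\sh r$, it follows that
\[
U\ge0,\qquad(\tau U)'\le0 .
\]

Write $\frac54-z=\zeta^2$ with $\sigma=\re\zeta>0$. For $u\in C_c^\infty(0,\infty)$ put
\[
y=u'+\zeta u,\qquad f=-u''+Uu+\zeta^2u=-y'+\zeta y+Uu .
\]
An integration by parts gives
\[
\re\int_0^\infty\tau f\bar y\,dr=\int_0^\infty\Big(\frac{\tau'}2+\sigma\tau\Big)|y|^2+\Big(\sigma\tau U-\frac{(\tau U)'}2\Big)|u|^2\,dr .
\]
Every term on the right is nonnegative, and $\tau'\ge\frac12e^{-r}$. Also $u(r)=\int_0^re^{-\zeta(r-s)}y(s)\,ds$, so $e^{-r/2}|u|$ is at most the convolution of $e^{-r/2}|y|$ with $e^{-r/2}\mathbf 1_{r>0}$. Hence
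\[
\|e^{-r/2}y\|^2\le4\int_0^\infty|f||y|\,dr,\qquad\|e^{-r/2}u\|\le2\|e^{-r/2}y\| .
\]
Since $U\ge0$, the graph norm controls $\|u'\|$, and both inequalities extend from the core to the whole domain. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We use the free Strichartz estimate of Anker and Pierfelice \cite[Theorem~3.6]{AP}. Applied to $e^{i(m+1)\theta}v$, after rescaling time and removing a phase, it says that solutions of
\begin{equation}\label{eq:free}
i\partial_tv+\tfrac12(\Delta_{m+1}-1)v=F
\end{equation}
satisfy
\begin{equation}\label{eq:AP}
\|v\|_{L^pL^q}\lesssim\|v(0)\|_2+\|F\|_{L^{\tilde p'}L^{\tilde q'}}
\end{equation}
whenever each of $(p,q)$ and $(\tilde p,\tilde q)$ is admissible or belongs to $\{2\}\times(2,\infty)$. Here $\tilde p'$ and $\tilde q'$ are the dual exponents.

\begin{coro}\label{cor:Str}
Let $\psi\in C([0,t_0];L^2)$ solve $i\partial_t\psi-\frac12\RQ\psi=F$, with $F\in L^1L^2\cap L^{3/2}L^{3/2}$. Then for every admissible $(p,q)$, uniformly in $t_0$,
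\[
\|\psi\|_{L^pL^q}\lesssim\|\psi(0)\|_2+\|F\|_{L^{3/2}L^{3/2}} .
\]
\end{coro}

\begin{proof}
Extend $F$ by zero, and $\psi$ as a solution, to $[0,\infty)$. Let $v$ solve \eqref{eq:free} with $v(0)=\psi(0)$. Then $u=\psi-v$ satisfies $i\partial_tu-\frac12\RQ u=\frac12Wv$ and $u(0)=0$. Both $u$ and $v$ are bounded in $L^2$. For $\im z>0$ the transform $\hat u(z)=\int_0^\infty e^{izt}u\,dt$ therefore exists, and
\[
\hat u(z)=-(\RQ-2z)^{-1}W\hat v(z).
\]
Lemma~\ref{lem:res} and \eqref{eq:W} give $\|e^{-r/2}\hat u(z)\|_2\lesssim\|e^{-r/2}\hat v(z)\|_2$. Applying Plancherel's theorem on horizontal lines and letting $\im z\downarrow0$, we obtain $\|e^{-r/2}u\|_{L^2L^2}\lesssim\|e^{-r/2}v\|_{L^2L^2}$. Since $e^{-r/2}\in L^4$, H\"older's inequality and \eqref{eq:AP} now yield
\[
\|W\psi\|_{L^2L^{4/3}}\lesssim\|e^{-r/2}\psi\|_{L^2L^2}\lesssim\|v\|_{L^2L^4}\lesssim\|\psi(0)\|_2+\|F\|_{L^{3/2}L^{3/2}} .
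\]
Finally, $u$ also solves \eqref{eq:free} with source $\frac12W\psi$. Apply \eqref{eq:AP} to $u$ with $(\tilde p,\tilde q)=(2,4)$, and to $v$ with $(\tilde p,\tilde q)=(3,3)$.
\end{proof}

By complex conjugation, the corollary also holds backward in time.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The main proposition}

\begin{prop}\label{prop:main}
There is $\delta>0$ such that every solution on an interval $I\ni0$ with $\ep(0)=\ep_0$ and $\|\ep_0\|_{H^1_m}\le\delta$ satisfies
\begin{equation}\label{eq:orbital}
\|\ep(t)\|_\infty\le\tfrac1{24},\qquad\|\ep(t)\|_{H^1_m}\simeq\|\ep_0\|_{H^1_m}\qquad(t\in I),
\end{equation}
and $\|\ep_1\|_{L^p(I;L^q)}\lesssim\|\ep_0\|_{H^1_m}$ for every admissible $(p,q)$.
\end{prop}

The proof rests on one estimate at fixed time, which recovers $\ep$ from $\ep_1$.

\begin{lemma}\label{lem:key}
Let $\ep\in H^1_m$ and $\|\ep\|_\infty\le\frac1{24}$. Then
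\[
\|\ep\|_{W^{1,q}_m}\lesssim
\begin{cases}
\|\ep_1\|_q,&2\le q\le3,\\
\|\ep_1\|_q+\|\ep_1\|_3,&3<q<\infty.
\end{cases}
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The undifferentiated bound.} Let $2\le q\le3$. The system \eqref{eq:system} gives
\begin{equation}\label{eq:identity}
\begin{aligned}
\frac{\big((|\ep|^q-|g|^q)\sh r\big)'}{q\sh r}
&=\Big(\frac{\coth r}q+w\Big)|\ep|^q+\Big(1-\frac1q\Big)\coth r\,|g|^q\\
&\quad+Qg\,(\re\ep)\big(|\ep|^{q-2}-|g|^{q-2}\big)\\
&\quad+g|\ep|^2\big(|\ep|^{q-2}-\tfrac12|g|^{q-2}\big)\\
&\quad+|\ep|^{q-2}\re(\bar\ep\ep_1).
\end{aligned}
\end{equation}
Put $M=\max(|\ep|,|g|)$ and write $\min(|\ep|,|g|)=\lambda M$ with $0\le\lambda\le1$. The first line on the right is at least $\frac13M^q$. The absolute value of the second is at most
\[
\lambda(1-\lambda^{q-2})M^q\le\lambda(1-\lambda)M^q\le\tfrac14M^q,
\]
and that of the third is at most $\|\ep\|_\infty M^q\le\frac1{24}M^q$. So the right side of \eqref{eq:identity} is at least $\frac1{24}M^q-M^{q-1}|\ep_1|$.

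Integrate against $\sh r\,dr$. By \eqref{eq:g}, $M\in L^2\cap L^\infty\subset L^q$. The boundary term therefore vanishes at $0$, and it tends to zero along a sequence $r\to\infty$. We obtain $\frac1{24}\|M\|_q^q\le\|M\|_q^{q-1}\|\ep_1\|_q$, so that
\begin{equation}\label{eq:24}
\max\big(\|\ep\|_q,\|g\|_q\big)\le24\,\|\ep_1\|_q\qquad(2\le q\le3).
\end{equation}

\textbf{Step 2: The derivative.} Let $2\le q<\infty$. We integrate $(\ep/Q)'=D_Q\ep/Q$ from infinity. Since $Q\simeq\tau^m$, $m\ge1$ and $\tau$ is increasing,
\[
|\ep(r)|\lesssim\int_r^\infty\Big(\frac{\tau(r)}{\tau(s)}\Big)^m|D_Q\ep(s)|\,ds\le\tau(r)\,\big(T^*|D_Q\ep|\big)(r).
\]
Also $|\ep'|\le|D_Q\ep|+m|\ep|/\tau$ and $D_Q\ep=\ep_1+g\phi$. Hardy's inequality gives
\[
\|\ep\|_{W^{1,q}_m}\lesssim\|D_Q\ep\|_q\lesssim\|\ep_1\|_q+\|g\|_q .
\]
For $q\le3$ we conclude by \eqref{eq:24}. For $q>3$, we use \eqref{eq:g}, \eqref{eq:Sob} and the case $q=3$ to get
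\[
\|g\|_q\lesssim\|\ep\|_3+\|\ep\|_\infty\lesssim\|\ep\|_{W^{1,3}_m}\lesssim\|\ep_1\|_3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
As long as $\|\ep\|_\infty\le\frac1{24}$, Lemma~\ref{lem:key}, \eqref{eq:g} and Lemma~\ref{lem:Darboux} give
\[
\|\ep(t)\|_\infty\lesssim\|\ep(t)\|_{H^1_m}\simeq\|\ep_1(t)\|_2=\|\ep_1(0)\|_2\simeq\|\ep_0\|_{H^1_m}\le\delta .
\]
For small $\delta$, continuity in $t$ yields \eqref{eq:orbital} on all of $I$.

Lemmas~\ref{lem:pot} and~\ref{lem:key} now give $\|P(t)\|_3\lesssim\|\ep_1(t)\|_3$. For $t_0\ge0$ in $I$, let $Y(t_0)=\|\ep_1\|_{L^3([0,t_0];L^3)}$. This is finite by \eqref{eq:AP}, because $\ep_1$ solves \eqref{eq:free} with source $(\frac12W+P)\ep_1\in L^1([0,t_0];L^2)$. So $Y$ is continuous and $Y(0)=0$. By H\"older's inequality $\|P\ep_1\|_{L^{3/2}L^{3/2}}\lesssim Y(t_0)^2$, and Corollary~\ref{cor:Str} gives
\begin{equation}\label{eq:boot}
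\|\ep_1\|_{L^p([0,t_0];L^q)}\lesssim\|\ep_0\|_{H^1_m}+Y(t_0)^2
\end{equation}
for every admissible pair. Take first $(p,q)=(3,3)$. For small $\delta$, continuity gives $Y(t_0)\lesssim\|\ep_0\|_{H^1_m}$ for all $t_0$, and this fixes $\delta$. Inserting the bound in \eqref{eq:boot} treats all other pairs. Negative times are handled in the same way.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:LWP} provides a unique maximal solution. By \eqref{eq:orbital} its $H^1_m$ norm stays bounded, so it is global. Let $(p,q)$ be admissible. Then so is $(p,\min(q,3))$, and Lemma~\ref{lem:key} and Proposition~\ref{prop:main} give
\[
\|\ep\|_{L^p(\R;W^{1,q}_m)}\lesssim\|\ep_1\|_{L^p(\R;L^q)}+\|\ep_1\|_{L^p(\R;L^{\min(q,3)})}\lesssim\|\ep_0\|_{H^1_m}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sup}
If $\ep_0\ne0$, then $\|\ep\|_{L^3(\R;H^1_m)}=\infty$ by \eqref{eq:orbital}. By Fatou's lemma, $\|\ep\|_{L^3(\R;W^{1,q}_m)}\to\infty$ as $q\downarrow2$. So the constant in \eqref{eq:main} must depend on the pair.
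\end{remark}

\appendix
\section{Local well-posedness}\label{app}

\begin{theorem}\label{thm:LWP}
For every $\ep_0\in H^1_m$, equation \eqref{eq:ep} has a unique solution $\ep\in C([-t_0,t_0];H^1_m)$ with $\ep(0)=\ep_0$, where $t_0>0$ depends only on $m$ and on an upper bound for $\|\ep_0\|_{H^1_m}$.
\end{theorem}

\begin{proof}
The group $e^{it\Delta_m/2}$ is strongly continuous and uniformly bounded on $H^1_m$. By the contraction principle in $C([-t_0,t_0];H^1_m)$, it suffices to show that the right side $\frac12W_0\ep+Z\phi$ of \eqref{eq:ep} maps $H^1_m$ to itself and is Lipschitz on bounded sets. It is a finite sum of real-multilinear expressions in $\ep$, so we only have to check that the operations from which it is built are bounded. We use three facts.
\begin{enumerate}
\item $H^1_m$ is an algebra, by \eqref{eq:Sob}.
\item $T$ is bounded on $H^1_m$, because $|Tf|/\tau\le T(|f|/\tau)$ and $\tau(Tf)'=f-Tf$.
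\item The functions $a$ with $a,\tau a'\in L^\infty$ form an algebra of bounded multipliers of $H^1_m$. It contains $\tau$, $\tau'=\frac12(1-\tau^2)$, $Q$, $B$ and $TB$. Hence it contains
\[
\tau w=m\tau'-\tau^2\,TB\qquad\text{and}\qquad W_0=(\tau\,TB)^2-2m\tau'\,TB-B .
\]
\end{enumerate}
These facts control $W_0\ep$, $n$, $g=\tau\,Tn$ and $wg=(\tau w)Tn$ in $H^1_m$, and therefore also $(Z+A_0)(Q+\ep)$.

The remaining term is $A_0\phi$. Since $Q/\tau$ and $Q'=wQ$ are bounded,
\[
\|A_0\phi\|_{H^1_m}\lesssim\big(\|A_0\|_2+\|A_0\|_\infty+\|A_0'\|_2\big)\big(1+\|\ep\|_{H^1_m}\big).
\]
The first factor is controlled by Lemma~\ref{lem:pot} and $A_0'=-\frac12\re(\bar\phi\ep_1)$.
\end{proof}

\end{document}
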